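\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\K{\mathcal K}
\newcommand\Sc{\mathcal S}
\newcommand\W{\mathcal W}
\newcommand\C{\widetilde C}
\newcommand\HH{\widetilde H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Constraints for the colourful Carath\'eodory theorem]{Which constraints can be added to the colourful Carath\'eodory theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c showed that two colour classes in the colourful Carath\'eodory theorem can be constrained by a connected graph. Bludov and Polyanskii extended this to higher-dimensional spanning trees. We replace these conditions by the existence of a chain map, called a filling. This condition is necessary and sufficient for a constraint to work together with every framed complex, a class that includes all matroids. In dimensions $d\ne2$ it also characterises the complexes that satisfy the continuous version of the theorem. In contrast, recognising the sub-complexes of a join of $d+1$ colour classes that satisfy the affine theorem in $\R^d$ is $\forall\R$-complete for every fixed $d\geq3$. Finally, a determinantal argument yields a constraint that works with colour classes in all dimensions but has no filling.
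\end{abstract}

\maketitle

\section{Introduction and statement of central results}

B\'ar\'any's colourful Carath\'eodory theorem \cite{Barany} finds the origin in a simplex with one vertex of each colour, and through Sarkaria's construction \cite{Sarkaria} it implies Tverberg's theorem. Its hypothesis was weakened by Arocha, B\'ar\'any, Bracho, Fabila \& Montejano \cite{ABBFM} and by Holmsen, Pach \& Tverberg \cite{HPT}. Matroid versions are due to Kalai \& Meshulam \cite{KM} and to Holmsen \cite{Holmsen}. Our subject is the conclusion of the theorem: which colourful simplices can be forbidden in advance?

All complexes are finite, contain the empty face, and are identified with their geometric realisations. We write $\Delta_V$ for the simplex on $V$, $\K[U]$ for an induced sub-complex, and $\K^{(j)}$ for a skeleton. The augmented oriented chain complex is $\C(\K;G)$, with $G=\Z$ omitted. A symbol $[x_0,\dots,x_j]$ with a repeated vertex stands for zero.

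\subsection{The general colourful Carath\'eodory problem}

A \emph{pair} $(\K,\Sc)$ on a finite set $V$ consists of a complex $\K\subseteq\Delta_V$ and a family $\Sc$ of non-empty subsets of $V$. A \emph{counterexample} for it is an affine map $A\colon\Delta_V\to\R^d$ with $0\in A(S)$ for all $S\in\Sc$ and $0\notin A(\sigma)$ for all $\sigma\in\K$. If there is none, the pair is a \emph{solution in $\R^d$}.

The join of pairs on disjoint sets is $(\K*\W,\Sc\cup\Sc')$. A \emph{colour class} $V_i$ is regarded as a $0$-dimensional complex with the family $\{V_i\}$. Unless stated otherwise, a sub-complex of $V_1*\dots*V_k$ carries the family $\{V_1,\dots,V_k\}$.

\begin{theorem}[B\'ar\'any]\label{th:barany}
The join $V_1*\dots*V_{d+1}$ is a solution in $\R^d$.
\end{theorem}

\begin{theorem}[Blagojevi\'c; Bludov \& Polyanskii]\label{th:known}
Let $2\le k\le d+1$. Suppose that $L\subseteq V_1*\dots*V_k$ contains the full $(k-2)$-skeleton and $\HH_{k-2}(L;\Z/2)=0$. Then $L*V_{k+1}*\dots*V_{d+1}$ is a solution in $\R^d$.
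\end{theorem}

The case $k=2$, where $L$ is a connected spanning graph, is \cite[Thm.\,1.6]{Blagojevic}. The general case is the theorem on $\Z/2$-spanning trees in \cite{BP}. The appendix of \cite{BP} treats, more generally, \emph{Meshulam-admissible} complexes $\K\subseteq V_1*\dots*V_{d+1}$. These are $(d-1)$-acyclic over $\Z/2$, and $\K[U]$ is $(d-2)$-acyclic whenever $U$ meets every class. Blagojevi\'c, Karasev \& Zsigri \cite{BKZ} prove oriented matroid versions, cone versions and further variants. All these results give sufficient conditions for the following problem.

\begin{problem}[{\cite[Prob.\,1.5]{Blagojevic}, \cite[Prob.\,2]{BP}}]\label{prob}
Find all solutions in $\R^d$. In particular, describe the minimal solutions contained in $V_1*\dots*V_{d+1}$.
\end{problem}

\subsection{A characterisation of constraints}

A \emph{transversal} of $\Sc$ is a subset of $V$ that meets every member of $\Sc$. Let $X=X(\Sc)$ be the full simplex whose vertices are the inclusion-minimal transversals. For colour classes these are the colourful tuples. A chain map $\phi$ from a skeleton of $X$ to $\K$ is \emph{carried} on a face $\tau=\{T_0,\dots,T_j\}$ if $\phi(\tau)$ is supported in $\K[\bigcup\tau]$, where $\bigcup\tau=T_0\cup\dots\cup T_j$.

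\begin{definition}
A \emph{$d$-filling} of $(\K,\Sc)$ is a chain map $\phi\colon\C(X^{(d)})\to\C(\K;G)$, for some abelian group $G$, that satisfies $\phi(\emptyset)\neq0$ and is carried on all faces of dimension at most $d-1$.

An \emph{$m$-frame} is a chain map $\psi\colon\C(X^{(m-1)})\to\C(\K)$ that satisfies $\psi(\emptyset)=\emptyset$ and is carried on all faces.
\end{definition}

A join of $m$ colour classes has an $m$-frame. So does a matroid on $V'$ with rank function $\rho$ and rank at least $m$, taken with the family $\{U:\rho(V'-U)<m\}$. A $1$-filling exists exactly when some component of $\K$ contains a member of $\Sc$. Our central result is the following.

\begin{theorem}\label{th:main}
Let $d\geq1$ and let $(L,\Sc)$ be a pair on $V$. Consider the statements:
\begin{enumerate}
\item[\rm(a)] $(L,\Sc)$ has a $d$-filling.
\item[\rm(b)] For every $m\geq0$ and every pair $(\W,\Sc')$ with an $m$-frame, the join $(L*\W,\Sc\cup\Sc')$ is a solution in $\R^{d+m}$.
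\item[\rm(c)] Let $f$ be a continuous map from $L$ to a compact polyhedron of dimension at most $d-1$. Let $C_v\subseteq L$, $v\in V$, be closed sets with $\sigma\subseteq\bigcup_{v\in\sigma}C_v$ for every face $\sigma$. Then $\bigcap_{v\in S}f(C_v)\neq\emptyset$ for some $S\in\Sc$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)} and {\rm(c)}. Conversely, let $\dim L\le d$. If $\Sc$ is a partition of $V$, then {\rm(b)} implies {\rm(a)}. If $d\neq2$, then {\rm(c)} implies {\rm(a)}.
\end{theorem}

Statement (c) is a continuous version of being a solution. Indeed, given a counterexample $A$, put $\varepsilon=\min_L\|A\|$ and
\begin{equation}\label{eq:affine}
f=A/\|A\|\colon L\to S^{d-1},\qquad C_v=\{x:\langle f(x),A(v)\rangle\geq\varepsilon\}.
\end{equation}
These data violate (c). Thus, for $d\ne2$, Theorem~\ref{th:main} settles the continuous version of Problem~\ref{prob} for all families $\Sc$. The restriction $\dim L\le d$ is natural in view of Carath\'eodory's theorem. Condition (a) is decided by an explicit system of linear equations over $\Z$; see Section~\ref{sec:suff}.

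Here is a concrete case, in the form of Theorem~\ref{th:known}.

\begin{corollary}\label{cor:explicit}
Let $2\le k\le d+1$ and $J=V_1*\dots*V_{k-1}\subseteq L\subseteq V_1*\dots*V_k$. Suppose that $\HH_{k-2}(J;\FF)\to\HH_{k-2}(L;\FF)$ is zero for some field $\FF$. Let $\mathcal M$ be a matroid of rank at least $d+1-k$ on a further set $V'$.

If an affine map $A$ to $\R^d$ satisfies $0\in A(V_i)$ for $i<k$, and $0\in A(U)$ for all $U\subseteq V'$ with $\rho(V'-U)\le d-k$, then $0\in A(\sigma)$ for a face $\sigma$ of $L*\mathcal M$.
\end{corollary}

For example, let $|V_1|,|V_2|\geq3$ and choose $4$-cycles $Z_u$, $u\in V_3$, that span the cycle space of $V_1*V_2$. Then $L=\bigcup_u u*Z_u$ is a valid constraint, although each $u$ lies in only four triangles. This complex contains no spanning tree in the sense of \cite{BP} and is not Meshulam-admissible.

By Lemma~\ref{lem:exist}, Meshulam-admissible complexes and the matroids of Holmsen's theorem also have fillings. The implication (a)$\Rightarrow$(b) extends to oriented matroids. Exactly as in \cite[Cor.\,1.7]{Blagojevic}, it gives constrained Tverberg theorems for any number of parts.

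\subsection{Constraints joined with colour classes only}

For affine maps in a fixed dimension, Problem~\ref{prob} behaves very differently.

\begin{theorem}\label{th:hard}
For every fixed $d\geq3$, deciding whether a given sub-complex of a join $V_1*\dots*V_{d+1}$ is a solution in $\R^d$ is $\forall\R$-complete.
\end{theorem}

Hence, unless $\mathrm{NP}=\mathrm{coNP}$, these solutions cannot be described by certificates checkable in polynomial time, homological or otherwise.

Call $L\subseteq V_1*\dots*V_k$ \emph{universal} if $L*V_{k+1}*\dots*V_{d+1}$ is a solution in $\R^d$ for all $d\geq k-1$ and all further colour classes. By Theorem~\ref{th:main}, a $(k-1)$-filling suffices for this.

\begin{theorem}\label{th:universal}
Let $k\geq2$ and $L\subseteq V_1*\dots*V_k$, with all $|V_i|\geq2$.
\begin{enumerate}
\item[\rm(1)] If $k=2$, then $L$ is universal if and only if one of its components contains $V_1$ or $V_2$.
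\item[\rm(2)] If all $|V_i|=2$, then $L$ is universal if and only if it contains all facets through some vertex.
\item[\rm(3)] For class sizes $(3,3,2)$ there is a universal complex with twelve triangles and no $2$-filling.
\end{enumerate}
\end{theorem}

In cases (1) and (2), universality is therefore equivalent to having a filling. We do not obtain a description of all universal complexes for $k\geq3$.

The tools we use are classical: acyclic carriers, the Hopf trace formula and obstruction theory. Fillings develop the degree arguments of \cite{ABBFM,BK,HPT} and the acyclicity conditions of \cite{Blagojevic,BP,Holmsen,KM}. Statement (c) is in the spirit of the colourful Lebesgue and KKM theorems of \cite{BZ}. Section~\ref{sec:fillings} collects the algebra of fillings, and Section~\ref{sec:proofs} contains the proofs of the theorems.

\section{Fillings, their joins and their duals}\label{sec:fillings}

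\subsection{Existence}

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item[\rm(1)] If $\HH_i(\W[T];\Z)=0$ for all $i\le m-2$ and all transversals $T$ of $\Sc'$, then $(\W,\Sc')$ has an $m$-frame.
\item[\rm(2)] Let $J\subseteq L$ and let $\FF$ be a field. Suppose that $\HH_i(J[T];\FF)=0$ for all $i\le d-2$ and all transversals $T$ of $\Sc$, and that $\HH_{d-1}(J;\FF)\to\HH_{d-1}(L;\FF)$ is zero. Then $(L,\Sc)$ has a $d$-filling.
\end{enumerate}
\end{lemma}

\begin{proof}
Send $\emptyset$ to $\emptyset$ and use induction on $\dim\tau$. The image of $\partial\tau$ is a cycle in the sub-complex of $\W$, respectively of $J$, induced on the transversal $\bigcup\tau$. Send $\tau$ to a chain that it bounds there. In (2), for $\dim\tau=d$, take a bounding chain in $L$ instead.
\end{proof}

Part (1) applies to a matroid with the family $\{U:\rho(V'-U)<m\}$. Indeed, its transversals are the sets of rank at least $m$, and they induce $(m-2)$-connected complexes.

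Part (2) shows that a $d$-filling exists if some $S\in\Sc$ is a face of $L$: take $J=\Delta_S$. It also shows that a $1$-filling exists if some $S\in\Sc$ lies in a component of $L$: take for $J$ the discrete set $S$.

\subsection{Joins}

\begin{lemma}\label{lem:join}
Let $(\W,\Sc')$ have an $m$-frame. If $(L,\Sc)$ has a $d$-filling, respectively a $d$-frame, then the join has a $(d+m)$-filling, respectively a $(d+m)$-frame.
\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be the given maps for $L$ and $\W$. The minimal transversals of $\Sc\cup\Sc'$ are the unions $T\sqcup T'$ of minimal transversals. Order them linearly. For an increasing sequence $T_0\sqcup T_0',\dots,T_j\sqcup T'_j$ we record only the indices, applying $\phi$ to the $T_i$ and $\psi$ to the $T_i'$.

Put $\alpha[0,\dots,d]=\phi\,\partial[0,\dots,d]$. This is a $(d-1)$-cycle in $L[T_0\cup\dots\cup T_d]$. Define
\[
\theta[0,\dots,j]=
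\begin{cases}
\phi[0,\dots,j], & j<d,\\
(-1)^d\,\alpha[0,\dots,d]*\psi[d,\dots,j], & d\le j<d+m,\\
\phi[0,\dots,d]*\psi\,\partial[d,\dots,j], & j=d+m,
\end{cases}
\]
omitting the last line for frames. From $\partial^2=0$ we get
\[
\sum_{i\le d}(-1)^i\alpha[0,\dots,\hat\imath,\dots,d+1]=(-1)^d\alpha[0,\dots,d].
\]
Hence $\theta\,\partial[0,\dots,j]=\alpha[0,\dots,d]*\psi\,\partial[d,\dots,j]$ for $d\le j\le d+m$. This equals $\partial\,\theta[0,\dots,j]$, by the rule $\partial(x*y)=\partial x*y+(-1)^{\dim x+1}x*\partial y$. So $\theta$ is a chain map, and it is carried in degrees below $d+m$.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $V'$ be a colour class with $|V'|\geq2$. If the join of $(L,\Sc)$ with $V'$ has a $(d+1)$-filling, then $(L,\Sc)$ has a $d$-filling.
\end{lemma}

\begin{proof}
Write the filling as $\theta=\theta_0+\sum_{x\in V'}x*\theta_x$, where $\theta_0$ and $\theta_x$ take values in $\C(L;G)$. Then
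\[
\partial\theta_0=\theta_0\partial-\sum_x\theta_x,\qquad \partial\theta_x=-\theta_x\partial.
\]
Fix $w\neq w'$ in $V'$. For a face $\tau$ of $X(\Sc)$, let $\tau^w$ arise by adding $w$ to each of its transversals. Let $P$ be the prism operator, so that $(\partial P+P\partial)\tau=\tau^w-\tau^{w'}$.

If $\dim\tau\le d$, then $\theta$ is carried on $\tau^w$ and $\tau^{w'}$. Thus $\theta_x\tau^w=0$ for $x\ne w$, and $\theta_w\tau^{w'}=0$. Consequently $\phi(\tau)=\theta_0\tau^w-\theta_wP\tau$ satisfies
\[
\partial\phi(\tau)=\theta_0\partial\tau^w-\theta_w\tau^w+\theta_w\partial P\tau=\phi(\partial\tau).
\]
Moreover $\phi(\emptyset)=\theta(\emptyset)\ne0$, and $\phi$ is carried in degrees at most $d-1$.
\end{proof}

\subsection{Duality}

For a degree-preserving homomorphism $\Theta\colon\C(Y)\to\C(Y;G)$, put
\[
\Lambda(\Theta)=\sum_{j\geq-1}(-1)^j\tr\Theta_j\in G.
\]
For every $H$ of degree $+1$, comparing traces in consecutive degrees gives
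\begin{equation}\label{eq:trace}
\Lambda(\partial H)=-\Lambda(H\partial).
\end{equation}

For $\emptyset\ne U\subseteq V$, let $X_U$ be the sub-complex of $X^{(d-1)}$ spanned by the minimal transversals disjoint from $U$. Let $B$ be the barycentric subdivision of $L$. A non-empty face $\pi$ of $B$ is a flag of non-empty faces of $L$, and we put $X_\pi=X_{\min\pi}$. If $\emptyset\ne\pi'\subseteq\pi$, then $X_{\pi'}\subseteq X_\pi$.

\begin{lemma}\label{lem:dual}
If $(L,\Sc)$ has no $d$-filling, then there is a chain map $\Phi\colon\C(B)\to\C(X^{(d-1)})$ with $\Phi(\emptyset)=\emptyset$ and $\Phi(\pi)\in\C(X_\pi)$ for all $\pi\neq\emptyset$.
\end{lemma}

\begin{proof}
Call $(\tau,\pi)$ \emph{free} if $\pi\neq\emptyset$ and $\tau\in X_\pi$. Let $\mathcal H_i$ be the group of homomorphisms $\C(B)\to\C(X^{(d-1)})$ of degree $i$ whose matrices are supported on free pairs. Then $D\Psi=\partial\Psi-\Psi\partial$ maps $\mathcal H_0$ to $\mathcal H_{-1}$.

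Let $e$ send $\emptyset$ to $\emptyset$ and all other faces to zero. Then $De\in\mathcal H_{-1}$. We need $\Psi\in\mathcal H_0$ with $D(e+\Psi)=0$. Suppose that there is none. Then the quotient map $\lambda\colon\mathcal H_{-1}\to G:=\mathcal H_{-1}/D\mathcal H_0$ has $\lambda(De)\neq0$.

Write $\lambda(\Xi)=\Lambda(\Xi h)$, where $h\colon\C(X^{(d-1)})\to\C(B;G)$ has degree $+1$. Up to sign, the entries of $h$ are the values of $\lambda$ on the matrix units, and they are zero on pairs that are not free. Put $\phi'=\partial h+h\partial$. By \eqref{eq:trace},
\[
\lambda(D\Psi)=-\Lambda(\Psi\phi')\qquad\text{for }\Psi\in\mathcal H_0\text{ and for }\Psi=e.
\]
Hence $\phi'(\emptyset)\neq0$, and the entries of $\phi'$ on free pairs vanish. In other words, $\phi'(\tau)$ is supported in $N(\bigcup\tau)$, where $N(T)\subseteq B$ is spanned by the faces of $L$ that meet $T$. Setting $\phi'(\tau)=h\partial\tau$ for $\dim\tau=d$ extends $\phi'$ to a chain map on $X^{(d)}$.

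It remains to move $\phi'$ into induced sub-complexes. Identify chains of $L$ with their subdivisions. The complex $N(T)$ deformation retracts onto $L[T]$, so $\C(N(T);G)/\C(L[T];G)$ is acyclic. Put $T=\bigcup\tau$ if $\dim\tau<d$, and $T=V$ if $\dim\tau=d$. Starting from $\phi(\emptyset)=\phi'(\emptyset)$ and $k(\emptyset)=0$, choose inductively $\phi(\tau)\in\C(L[T];G)$ and $k(\tau)\in\C(N(T);G)$ with
\[
\phi'(\tau)-k(\partial\tau)=\phi(\tau)+\partial k(\tau).
\]
This is possible because the left side has boundary $\phi(\partial\tau)\in\C(L[T];G)$. Then $\phi$ is a $d$-filling, a contradiction.
\end{proof}

\section{Trace scheme and proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}: sufficiency}\label{sec:suff}

\begin{lemma}[Trace scheme]\label{lem:trace}
Let $Y$ be a complex of dimension at most $d-1$ with sub-complexes $Y_v$, $v\in V$. Let $\Phi\colon\C(L)\to\C(Y)$ be a chain map with $\Phi(\emptyset)=\emptyset$ and $\Phi(\sigma)\in\C(\bigcup_{v\in\sigma}Y_v)$ for $\sigma\ne\emptyset$. If $(L,\Sc)$ has a $d$-filling $\phi$, then the $Y_v$, $v\in S$, have a common vertex for some $S\in\Sc$.
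\end{lemma}

\begin{proof}
Suppose not. Then for each vertex $y$ the set $\{v:y\notin Y_v\}$ is a transversal, and so contains a minimal one, $t(y)$. This defines a simplicial map $t\colon Y\to X^{(d-1)}$. Put $\Theta=\Phi\,\phi\,t_\#$.

For a non-empty face $\eta$ of $Y$, the chain $\Theta(\eta)$ is supported in the union of those $Y_v$ with $v\in t(y)$ for some $y\in\eta$. None of these contains $\eta$. So the only non-zero diagonal entry of $\Theta$ is the one at the empty face, and $\Lambda(\Theta)=-\phi(\emptyset)\neq0$.

On the other hand, coning to a vertex of $X$ gives $t_\#=\partial h+h\partial$, with $h$ taking values in $\C(X^{(d)})$, where $\phi$ is defined. Hence $\Lambda(\Theta)=0$ by \eqref{eq:trace}, a contradiction.
\end{proof}

\noindent\emph{{\rm(a)} implies {\rm(c)}.}
Suppose that $\bigcap_{v\in S}f(C_v)=\emptyset$ for all $S\in\Sc$. Triangulate the target $Y$, and let $Y_v$ be the union of the closed simplices meeting $f(C_v)$. If the triangulation is fine enough, then still $\bigcap_{v\in S}Y_v=\emptyset$ for all $S$. A simplicial approximation of $f$ on a subdivision of $L$ maps each $\sigma$ into $\bigcup_{v\in\sigma}Y_v$. The induced chain map contradicts Lemma~\ref{lem:trace}.

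\smallskip
\noindent\emph{{\rm(a)} implies {\rm(b)}.}
By Lemma~\ref{lem:join} the join has a $(d+m)$-filling, so it satisfies (c) with $d+m$ in place of $d$. By \eqref{eq:affine} it has no counterexample in $\R^{d+m}$. \qed

\smallskip
Corollary~\ref{cor:explicit} follows. By Lemma~\ref{lem:exist}, the pair $(L,\{V_1,\dots,V_{k-1}\})$ has a $(k-1)$-filling and $\mathcal M$ has a $(d+1-k)$-frame.

The argument also applies to an oriented matroid of rank at most $d$ in which no face of $L$ contains a positive circuit. Let $Y$ be the order complex of its non-zero covectors, and let $Y_v$ be spanned by those positive at $v$. For every non-empty face $\sigma$ the intersection $\bigcap_{v\in\sigma}Y_v$ is contractible; see \cite{OM,Holmsen}. Hence so is the union, and $\Phi$ exists by acyclic carriers. If there is a $d$-filling, some $S\in\Sc$ therefore contains no positive circuit.

Finally, Lemma~\ref{lem:trace} with $Y=X^{(d-1)}$ and $Y_v=X_{\{v\}}$ gives the converse of Lemma~\ref{lem:dual}. So a filling exists exactly when the integer linear system $D(e+\Psi)=0$ has no solution. For fixed $d$ and a fixed number of colour classes this system has polynomial size.

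\subsection{Proof of Theorem~\ref{th:main}: the continuous converse}\label{sec:top}

For $d=1$, apply (c) to the map from $L$ to its set of components, with $C_v$ the component of $v$ (empty if $v$ is not a vertex). Some $S\in\Sc$ then lies in one component, and Lemma~\ref{lem:exist} gives a filling.

Let $d\geq3$ and $\dim L\le d$, and suppose that there is no $d$-filling. Then no face of $L$ contains a member of $\Sc$. So each $X_\pi$ is the $(d-1)$-skeleton of a non-empty simplex. It is $(d-2)$-connected, and $\pi_{d-1}(X_\pi)\cong H_{d-1}(X_\pi)$ by the Hurewicz theorem.

Take $\Phi$ from Lemma~\ref{lem:dual}. Define $f$ simplicially on $B^{(d-1)}$ by sending each non-empty $\sigma\in L$ to a minimal transversal disjoint from it. Then $f(\pi)\subseteq X_\pi$. By acyclicity there are chains $k(\pi)\in\C(X_\pi)$, for $\dim\pi\le d-2$, with $\Phi-f_\#=\partial k+k\partial$ in these degrees.

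For $\dim\pi=d-1$, the chain $\Phi(\pi)-f_\#(\pi)-k(\partial\pi)$ is a cycle in $X_\pi$. Alter $f$ in the interior of $\pi$ by a sphere in $X_\pi$ representing this cycle. Afterwards $f_\#=\Phi-k\partial$ in degree $d-1$.

For $\dim\pi=d$ we now have $f_\#(\partial\pi)=\Phi(\partial\pi)=\partial\Phi(\pi)=0$, because $X^{(d-1)}$ has no $d$-faces. So $f|_{\partial\pi}$ is null-homotopic in $X_\pi$, and $f$ extends over $\pi$ inside $X_\pi$.

Let $C_v$ be the set of points of $L$ at which $x_v$ is a largest barycentric coordinate. It is the union of the flags $\pi$ with $v\in\min\pi$. We have constructed
\begin{equation}\label{eq:f}
f\colon L\to X^{(d-1)}\quad\text{with}\quad f(C_v)\subseteq X_{\{v\}}\ \text{ for all }v\in V.
\end{equation}
Since no transversal is disjoint from a member of $\Sc$, statement (c) fails. \qed

\smallskip
The exception $d=2$ disappears after joining with colour classes. Let $L\subseteq V_1*\dots*V_k$ with $k\geq2$, let $d\geq\max\{3,k-1\}$, and let the further classes have at least two elements. By Lemmas~\ref{lem:join} and~\ref{lem:descend}, the complex $L*V_{k+1}*\dots*V_{d+1}$ satisfies (c) if and only if $L$ has a $(k-1)$-filling.

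\subsection{Proof of Theorem~\ref{th:main}: the affine converse}

Let $\Sc=\{V_1,\dots,V_r\}$ be a partition of $V$, let $\dim L\le d$, and suppose that there is no $d$-filling. We construct a framed pair that violates (b).

We may assume $d\geq3$. Otherwise join $L$ with $3-d$ two-point classes. By Lemma~\ref{lem:descend} the result has no $3$-filling, and by Lemma~\ref{lem:join} these classes can afterwards be absorbed into the framed pair.

Let $E\subseteq\R^V$ be the subspace on which the coordinates in each class sum to zero. Let $a(v)$ be the orthogonal projection of the basis vector $e_v$ to $E$, so that $0\in a(V_i)$ for all $i$. The sets containing no class form a complex $\Sigma\supseteq L$. The map $a$, followed by radial projection, identifies $\Sigma$ with a geodesic triangulation of the unit sphere $S(E)$. If $\dim E\le d$, then $a$ violates (b) with $m=0$. So let $m=\dim E-d\geq1$.

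\smallskip
\noindent\emph{Step 1: a self-map of the sphere.}
For each minimal transversal $T$ choose $\xi(T)\in E$ with $\langle\xi(T),a(v)\rangle\geq1$ for all $v\notin T$. This is possible since $V-T\in\Sigma$. Extend $\xi$ affinely to $X^{(d-1)}$, and let $M$ bound all the numbers $|\langle\xi(T),a(v)\rangle|$.

For $0<\delta<1/|V|$, let $s\colon L\to L$ have barycentric coordinates proportional to $\min\{x_v,\delta\}$. If $x_v\geq\delta$, then $s(x)\in C_v$. With $f$ from \eqref{eq:f} and $\delta$ small, we get
\[
\langle\xi f s(x),a(x)\rangle\geq1-(M+1)|V|\delta>0 .
\]
Extend $\xi fs$ continuously to $S(E)$, interpolate with the identity outside a small neighbourhood of $L$, and normalise. This gives $F\colon S(E)\to S(E)$ and $\varepsilon>0$ with $\langle F(x),x\rangle\geq\varepsilon$ everywhere. In particular $\deg F=1$. Moreover, $F(L)$ lies in finitely many great spheres of dimension at most $d-1$.

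\smallskip
\noindent\emph{Step 2: the pair.}
Choose a geodesic triangulation $Q$ of $S(E)$, of mesh less than $\varepsilon/10$, that has these great spheres as sub-complexes. Let $F'\colon P\to Q$ be a simplicial approximation of $F$ on a subdivision $P$ of $\Sigma$. Then $F'(L)\subseteq Q^{(d-1)}$.

In the barycentric subdivision of $P$, let $\W$ be spanned by the barycentres of the simplices not contained in $L$. Let $V'\subseteq S(E)$ be its vertex set. Put $A(v)=a(v)$ for $v\in V$ and $A(w)=-w$ for $w\in V'$. Let $\Sc'$ consist of all $U\subseteq V'$ with $0\in A(U)$. Since $\W$ and $L$ are disjoint in $S(E)$, the map $A$ is a counterexample for the join in $E\cong\R^{d+m}$.

\smallskip
\noindent\emph{Step 3: the frame.}
For a minimal transversal $T$ of $\Sc'$ we have $0\notin A(V'-T)$. So there is a unit vector $\eta(T)$ with $\langle\eta(T),w\rangle<0$ for all $w\in V'-T$. Choose these vectors so that any $m$ or fewer are linearly independent. Spherical simplices then define a map $\eta\colon X(\Sc')^{(m-1)}\to S(E)$.

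Let $Q^\vee$ and $P^\vee$ be the dual cell decompositions. Cellular approximation gives an augmentation-preserving chain map $\eta_\#$ into $\C(Q^\vee)$. It sends $\tau$ into the smallest sub-complex containing $\eta(\tau)$.

By Poincar\'e duality \cite[\S\S\,64--65]{Munkres}, the cochain map of $F'$ is a chain map $F^!\colon C(Q^\vee)\to C(P^\vee)$. It sends the dual cell $\kappa^\vee$ of a simplex $\kappa$ to a signed sum of the cells $\pi^\vee$ for which $F'$ maps $\pi$ bijectively onto $\kappa$. It preserves the augmentation because $\deg F'=1$.

If $\dim\kappa^\vee\le m-1$, then $\dim\kappa\geq d$. Hence such a $\pi$ is not contained in $L$, and $\pi^\vee\subseteq\W$. After subdivision, $\psi=F^!\eta_\#$ is thus a chain map to $\C(\W)$ with $\psi(\emptyset)=\emptyset$.

Let $w$ be a vertex occurring in $\psi(\tau)$. By the choice of the mesh, $F(w)$ is at distance less than $\varepsilon$ from a point $y\in\eta(\tau)$. So $\langle y,w\rangle>0$, and therefore $\langle\eta(T),w\rangle>0$ for some $T\in\tau$. This forces $w\in T$. Thus $\psi$ is an $m$-frame, and (b) fails. \qed

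\subsection{Proof of Theorem~\ref{th:hard}}

The existence of a counterexample is an existential sentence over $\R$ of polynomial size: quantify over $A$, convex coefficients for each class, and a separating functional for each face. So the problem lies in $\forall\R$.

For hardness it suffices to treat $d=3$. Indeed, in a counterexample for the join of $\K$ with $d-3$ two-point classes, these classes span linearly independent lines. Projecting along the lines gives a counterexample for $\K$ in $\R^3$. Conversely, a counterexample for $\K$ extends by $\pm e_4,\dots,\pm e_d$.

Deciding whether a uniform oriented matroid $\chi$ of rank $3$ is realisable is $\exists\R$-complete \cite{Mnev,Shor}. We use the following facts from \cite{OM}.
\begin{itemize}
\item An oriented matroid is determined by its topes.
\item In rank $3$ the poset $\mathcal L$ of non-zero covectors is a $2$-sphere. The covectors positive on a non-empty set containing no positive circuit form a contractible sub-poset.
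\item For distinct $x,y,z$, the lexicographic extension $[x^\alpha,y^\beta,z^\gamma]$ adds an element $p$ for which $\chi(p,g,h)$ is the first non-zero sign among $\alpha\chi(x,g,h)$, $\beta\chi(y,g,h)$, $\gamma\chi(z,g,h)$. It preserves uniformity and realisability.
\end{itemize}

\noindent\emph{The reduction.}
Let $V_1$ be the ground set of $\chi$. After one extension $[x^-,y^-,z^-]$ we may assume that it contains a positive circuit. Then every tope $t$ has non-empty positive and negative parts $t^+$ and $t^-$.

Each tope $t$ agrees with a cocircuit $\pm\chi(e,f,\cdot)$ outside $\{e,f\}$. Pick a third element $g$. Add $b_t=[e^+,g^\alpha,f^+]$ to a class $V_2$, and then $c_t=[f^+,g^\beta,e^+]$ to a class $V_3$. We have
\[
\chi(b_t,c_t,e)=\alpha\chi(g,f,e),\quad \chi(b_t,c_t,f)=\beta\chi(e,g,f),\quad \chi(b_t,c_t,h)=\chi(e,f,h)
\]
for all other $h\in V_1$. So we can choose $\alpha,\beta$ such that $\chi(b_t,c_t,\cdot)=\pm t$ on $V_1$.

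For each sign $s$ pick $x\in t^s$ and add $d_t^s=[b_t^-,c_t^-,x^-]$ to a class $V_4$. Then
\begin{equation}\label{eq:circuit}
\{h,b_t,c_t,d_t^s\}\ \text{ is a positive circuit for every }h\in t^s.
\end{equation}
Finally add to each of $V_2,V_3,V_4$ four lexicographic elements that form a positive circuit. Let $\K$ be $V_1*V_2*V_3*V_4$ with the positive circuits removed. The construction takes polynomial time, and $\K$ contains the full $2$-skeleton.

If $\chi$ is realisable, so is its extension, and a realisation is a counterexample for $\K$. We prove the converse.

\smallskip
\noindent\emph{The homology of $\K$.}
From now on $\mathcal L$ refers to the extension. Consider the poset of pairs $(\sigma,Z)$ with $\emptyset\ne\sigma\in\K$, $Z\in\mathcal L$ and $\sigma\subseteq Z^+$. We apply Quillen's fibre lemma to its two projections, in the following form \cite{Bjorner}: a poset map with $n$-connected fibres induces isomorphisms on $\pi_j$ for $j\le n$.

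The fibres over $\K$ are contractible. The fibre over $Z$ retracts onto $\K[Z^+]$. A non-zero covector has at most two zeros, so it takes both signs on every positive circuit. Hence $\K[Z^+]$ is a join of four non-empty sets and is $2$-connected. It follows that $H_2(\K)\cong H_2(\mathcal L)=\Z$.

Now replace $\K$ by its sub-complex $\partial\sigma$, where $\sigma$ is a colourful positive circuit. All fibres of both projections become contractible. So every such $\partial\sigma$ represents a generator of $H_2(\K)$.

\smallskip
\noindent\emph{Recovering a realisation.}
Let $A$ be a counterexample for $\K$. The map $A/\|A\|\colon\K\to S^2$ has non-zero degree on $\partial\sigma$ exactly when $0\in A(\sigma)$, and then the origin is an interior point of $A(\sigma)$. By Theorem~\ref{th:barany} this happens for one colourful positive circuit. Hence it happens for all of them.

By \eqref{eq:circuit}, the form $\det(A(b_t),A(c_t),\cdot)$ has a constant non-zero sign on $A(t^+)$, and likewise on $A(t^-)$. The two signs differ, since $0\in A(V_1)$. So every tope of $\chi$ is a tope of the vector configuration $A|_{V_1}$.

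With $n=|V_1|$, there are $n(n-1)+2$ topes of $\chi$, and $n$ vectors in $\R^3$ never have more. The two sets of topes therefore coincide, and $A|_{V_1}$ realises $\chi$. \qed

\subsection{Proof of Theorem~\ref{th:universal}}

In (1) and (2), the stated condition gives a filling by Lemma~\ref{lem:exist}(2), and hence universality. It remains to prove necessity.

In (1), count elements that are not vertices of $L$ as components. If each class meets two components, we can assign signs to the components so that both classes receive both signs. This is a counterexample in $\R^1$.

In (2), put $A(V_i)=\{\pm e_i\}\subseteq\R^k$, so that facets correspond to orthants. If the condition fails, the orthants of the missing facets show both signs in every coordinate. So we can choose one vector $w_\sigma$ in each of these open orthants with $\sum w_\sigma=0$. Adding the class $\{-w_\sigma\}$ gives a counterexample in $\R^k$.

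For (3) we need a criterion that is specific to affine maps. It counts simplices containing the origin with determinantal weights, like the multiplicities in the fan displacement rule of \cite{FS}. As before, $\Sigma$ is the complex of subsets of $V_1\cup\dots\cup V_k$ that contain no class.

\begin{lemma}\label{lem:det}
Suppose that $L\subseteq V_1*\dots*V_k$, with all $|V_i|\geq2$, is not universal. Then there are vectors $A(v)$ in some $\R^d$, summing to zero on each class, and a $(k-1)$-coboundary $c$ on $\Sigma$ with values in $\bigwedge^{k-1}(\R^d)^*$, such that:
\begin{enumerate}
\item[\rm(i)] $c$ vanishes on $L$, but not on all of $V_1*\dots*V_k$;
\item[\rm(ii)] if $c(v_0,\dots,v_{k-1})\ne0$, then this form is positive on $(A(v_1),\dots,A(v_{k-1}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a counterexample $A$ for $L*V_{k+1}*\dots*V_{d+1}$. The further classes have at least two elements, since no vertex is sent to the origin.

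Avoiding the origin is an open condition. After translating each class slightly and rescaling the vectors, we may assume that every class sums to zero. After a generic perturbation preserving these sums, any $d$ vectors that include no whole class are linearly independent.

For a tuple $s=(x_0,\dots,x_d)$ containing no class, put $\iota(s)=\sgn\det(A(x_1),\dots,A(x_d))$ if $0\in A(s)$, and $\iota(s)=0$ otherwise. This is the degree of $A/\|A\|$ on $\partial s$. So $\iota(s)=\kappa(\partial s)$, where $\kappa$ counts signed crossings with a fixed generic ray.

For $\tau\in V_{k+1}\times\dots\times V_{d+1}$, let $\omega_\tau=\det(\,\cdot\,,\dots,\,\cdot\,,A(\tau))$. Since the classes sum to zero, $z=\sum_\tau\omega_\tau\,\tau$ is a cycle with coefficients in $\bigwedge^{k-1}(\R^d)^*$. Hence
\[
c(\sigma):=\sum_\tau\iota(\sigma*\tau)\,\omega_\tau=\kappa(\partial\sigma*z)
\]
is a coboundary. For $\sigma=(v_0,\dots,v_{k-1})$, its value on $(A(v_1),\dots,A(v_{k-1}))$ is
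\[
\sum_{\tau:\ 0\in A(\sigma*\tau)}\bigl|\det(A(v_1),\dots,A(v_{k-1}),A(\tau))\bigr|.
\]
This gives (ii), and shows that $c(\sigma)\ne0$ exactly when $0\in A(\sigma*\tau)$ for some $\tau$. Now (i) follows from Theorem~\ref{th:barany}.
\end{proof}

Let $V_1=\{u_1,u_2,u\}$, $V_2=\{v_1,v_2,v\}$ and $V_3=\{p,q\}$. Let $L$ be generated by the eight triangles $xu_iv$ and $xuv_i$, with $x\in V_3$ and $i\in\{1,2\}$, together with
\[
pu_1v_2,\qquad pu_2v_1,\qquad qu_1v_1,\qquad qu_2v_2 .
\]

\noindent\emph{The complex $L$ is universal.}
Otherwise take $c=\delta\theta$ from Lemma~\ref{lem:det}. For $y\in V_1\cup V_2$ put $\gamma(y)=\theta(p,y)-\theta(q,y)$. Then
\[
c(p,y,y')-c(q,y,y')=\gamma(y)-\gamma(y').
\]
Since $A(q)=-A(p)$, property (ii) shows that each of $c(p,y,y')$ and $-c(q,y,y')$ is either zero or positive on $(A(p),A(y))$. So both vanish whenever $\gamma(y)=\gamma(y')$.

The first eight triangles make $\gamma$ constant on $\{u_1,u_2,v\}$ and on $\{u,v_1,v_2\}$. Put $\beta=\gamma(u_1)-\gamma(v_1)$. Then $c(p,u_1,u_2)=0$. The last four triangles give $c(p,u_i,v_i)=\beta$, and $c(p,u_i,v_j)=0$ for $i\neq j$. As $c$ is a coboundary,
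\[
c(u_1,u_2,v_j)=c(p,u_2,v_j)-c(p,u_1,v_j)+c(p,u_1,u_2),
\]
which equals $-\beta$ for $j=1$ and $\beta$ for $j=2$. If $\beta\neq0$, then by (ii) both $-\beta$ and $\beta$ are positive on $(A(u_1),A(u_2))$, which is impossible. So $\beta=0$ and $\gamma$ is constant. Hence $c$ vanishes on all colourful triangles, contradicting (i).

\smallskip
\noindent\emph{The complex $L$ has no $2$-filling.}
Map $p$ and $q$ to the east and west points of a circle. Map $u_1,u_2,v$ to the north point and $u,v_1,v_2$ to the south point. Map each triangle through $x\in V_3$ into the half-circle centred at the image of $x$, affinely in the angle. This defines a continuous map $f$, because each edge $u_iv_j$ lies in only one triangle.

Let $Y_{u_1}=Y_{u_2}$ be the closed upper half-circle and $Y_{v_1}=Y_{v_2}$ the closed lower one. For $y\in\{p,q,u,v\}$, let $Y_y$ be the closed quarter-circle centred at $f(y)$. Then $f(\sigma)\subseteq\bigcup_{y\in\sigma}Y_y$ for every face $\sigma$, while
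\[
Y_{u_1}\cap Y_u=Y_{v_1}\cap Y_v=Y_p\cap Y_q=\emptyset .
\]
So the sets $C_y=f^{-1}(Y_y)$ violate statement (c) of Theorem~\ref{th:main}, and there is no $2$-filling. \qed

\begin{thebibliography}{99}

\bibitem{ABBFM} J.~L. Arocha, I. B\'ar\'any, J. Bracho, R. Fabila and L. Montejano, \emph{Very colorful theorems}, Discrete Comput. Geom. \textbf{42} (2009), 142--154.

\bibitem{BZ} Dj. Barali\'c and R. \v{Z}ivaljevi\'c, \emph{Colorful versions of the Lebesgue, KKM, and Hex theorem}, arXiv:1412.8621.

\bibitem{Barany} I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{BK} I. B\'ar\'any and R. Karasev, \emph{Notes about the Carath\'eodory number}, arXiv:1112.5942.

\bibitem{Bjorner} A. Bj\"orner, \emph{Nerves, fibers and homotopy groups}, J. Combin. Theory Ser. A \textbf{102} (2003), 88--93.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G.~M. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

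\bibitem{Blagojevic} P.~V.~M. Blagojevi\'c, \emph{Colourful Carath\'eodory's Theorem plus a constraint}, arXiv:2509.01000.

\bibitem{BKZ} P.~V.~M. Blagojevi\'c, R.~N. Karasev and B. Zsigri, \emph{Cone and constrained colorful Carath\'eodory Theorems}, arXiv:2607.06172.

\bibitem{BP} M. Bludov and A. Polyanskii, \emph{Spanning $k$-trees and the colorful Carath\'eodory theorem}, arXiv:2607.01143.

\bibitem{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem{Holmsen} A.~F. Holmsen, \emph{The intersection of a matroid and an oriented matroid}, Adv. Math. \textbf{290} (2016), 1--14.

\bibitem{HPT} A.~F. Holmsen, J. Pach and H. Tverberg, \emph{Points surrounding the origin}, Combinatorica \textbf{28} (2008), 633--644.

\bibitem{KM} G. Kalai and R. Meshulam, \emph{A topological colorful Helly theorem}, Adv. Math. \textbf{191} (2005), 305--311.

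\bibitem{Mnev} N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem{Munkres} J.~R. Munkres, \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem{Sarkaria} K.~S. Sarkaria, \emph{Tverberg's theorem via number fields}, Israel J. Math. \textbf{79} (1992), 317--320.

\bibitem{Shor} P.~W. Shor, \emph{Stretchability of pseudolines is NP-hard}, in: Applied geometry and discrete mathematics, DIMACS Ser. \textbf{4}, Amer. Math. Soc., 1991, 531--554.

\end{thebibliography}

\end{document}
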